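\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Fitt}{\operatorname{Fitt}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title[Frobenius Descent]{Frobenius Descent for the Frobenius--Witt Cotangent Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimada has conjectured that the Frobenius--Witt cotangent complex is the Frobenius pullback of a cotangent complex over the field with one element. We disprove this at every prime $p$. For a flat $\Zp$-algebra, we show that the fundamental triangle of this complex descends along Frobenius exactly when the special fibre lifts modulo $p^2$ together with its Frobenius. For weighted homogeneous hypersurfaces, the same condition decides whether the complex is a Frobenius pullback of anything at all, and a quadric cone violates it. The conjecture also fails for smooth schemes. There is no functorial descent on the affine line, and Saito's cotangent bundle of an elliptic curve is a Frobenius pullback exactly when the reduction is ordinary.
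\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime $p$. Rings are commutative $\Zp$-algebras, a bar denotes reduction modulo $p$, and $F$ is the absolute Frobenius. Pullbacks of complexes are derived.

A scheme of mixed characteristic has no ground field, and hence no evident cotangent bundle of rank equal to its dimension. T. Saito \cite{Sai1} found a substitute on the special fibre, the module $F\Omega_R$ of \emph{Frobenius--Witt differentials}. For schemes over $\Z/p^2$ it also appears in \cite{DKRZ}. Saito used it to characterize regularity and to define micro-supports of \'etale sheaves \cite{Sai2}. It behaves like the Frobenius pullback of the missing cotangent bundle. In this paper we ask whether it really is a Frobenius pullback.

The question is best posed for the derived version $F\LL_R$ introduced by K. Shimada \cite{Shi}. When $R$ is flat over $\Zp$, this is a complex of $\bar R$-modules lying in a \emph{fundamental triangle}
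\begin{equation}\label{fund}
\bar R \longrightarrow F\LL_R \longrightarrow F^*\LL_{\bar R}
\stackrel{\kappa_R}{\longrightarrow} \bar R[1],
\end{equation}
where $\LL_{\bar R}$ is the cotangent complex of $\bar R$ over $\F_p$. We say that $F\LL_R$ \emph{descends} if it is isomorphic to $F^*M$ for some object $M$ of the unbounded derived category of $\bar R$. We say that \emph{the fundamental triangle descends} if $\kappa_R$ is in the image of
$$
F^*:\Ext^1_{\bar R}(\LL_{\bar R},\bar R)\longrightarrow
\Ext^1_{\bar R}(F^*\LL_{\bar R},\bar R).
$$
The second property implies the first. Finally, an $\F_p$-algebra is \emph{$F$-liftable} if it is the reduction of some flat $\Z/p^2$-algebra having an endomorphism that reduces to $F$.

\bigskip
\noindent{\bf Theorem A:} {\it Let $R$ be a flat $\Zp$-algebra.
\begin{enumerate}
\item The fundamental triangle of $R$ descends if and only if $\bar R$ is $F$-liftable.
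\item Suppose $R=\Zp[x_1,\dots,x_n]/(f)$, where $\bar f\neq0$ and $f$ is homogeneous of positive degree for some positive weights on the variables. Then $F\LL_R$ descends if and only if $\bar R$ is $F$-liftable.
\end{enumerate}}
\bigskip

Part (2) places no compatibility condition on the descent. It is proved by passing to Artin quotients, where Frobenius is nilpotent on the maximal ideal and its pullbacks are very constrained. In the following example these constraints would force a divided $p$-th power to vanish, and it does not.

\bigskip
\noindent{\bf Corollary:} {\it For every prime $p$, the complex $F\LL_R$ does not descend for
$$R=\Zp[x_1,\dots,x_6]/(x_1x_2+x_3x_4+x_5x_6).$$}

\noindent{\bf Note:} The deformation theory of Frobenius used in part (1) is classical in the smooth case \cite{DI,MS}. M. Zdanowicz \cite{Zda} studied $F$-liftability of singularities, including an explicit criterion for hypersurfaces and the failure of $F$-liftability for ordinary double points of large dimension. The divided power in the Corollary is the one from Koblitz's example in \cite[\S3]{BO}. What is added here is the link with descent of $F\LL_R$, and in particular the exclusion of descents unrelated to \eqref{fund}.

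\subsection*{Connection to a conjecture of Shimada}

The transitivity triangle for $F\LL$ \cite[Theorem 5.3]{Shi} looks like the Frobenius pullback of the transitivity triangle of maps $\F_1\to R\to S$. This led to the following prediction \cite[Conjecture 8.1]{Shi}.

\bigskip
\noindent{\bf Conjecture:} {\it There is a functor $R\mapsto\LL_{R/\F_1}$ on animated $\Zp$-algebras, with $\LL_{R/\F_1}$ a complex of $R$-modules, such that
$$F\LL_R\simeq F^*\big(\LL_{R/\F_1}\otimes^L_R R/^Lp\big).$$}

The Corollary disproves the Conjecture, even without any requirement of naturality. We know of no earlier counterexample.

One might hope to keep the Conjecture for smooth algebras. There $F\LL_R=F\Omega_R$ is locally free, so that locally some descent exists. The next result shows that descents cannot be chosen naturally, already in one variable.

\bigskip
\noindent{\bf Theorem B:} {\it Let $P=\Zp[x]$, let $N$ be a $\bar P$-module, and fix an isomorphism $F^*N\cong F\Omega_P$. Then at least one of the substitutions
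$$x\mapsto0,\qquad x\mapsto x+x^p,\qquad x\mapsto x^{p+1}$$
acts on $F\Omega_P$ by a map that is not the Frobenius pullback of a semilinear endomorphism of $N$.}
\bigskip

For a theory of cotangent bundles it would be enough to have naturality for open immersions. This is impossible as well.

\bigskip
\noindent{\bf Theorem C:} {\it Let $E$ be an elliptic curve over $\Zp$. The vector bundle $F\Omega_E$ is the Frobenius pullback of a vector bundle on $\bar E$ if and only if $\bar E$ is ordinary. Consequently there is no descent of $F\Omega$ on smooth affine $\Zp$-curves that is natural for open immersions.}
\bigskip

\noindent{\it Note:} The connection that arises in the proof of Theorem B is, up to conventions, the one that Ogus and Vologodsky \cite{OV} attach to the torsor of Frobenius liftings. The point of the proof is that naturality allows no other. The behaviour of bundles on elliptic curves under Frobenius, used in Theorem C, goes back to Oda \cite{Oda}.

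\subsection*{Organization of this paper}
Section 1 recalls Frobenius--Witt differentials and computes the class $\kappa_R$ from a presentation of $R$. Section 2 compares this class with liftings of Frobenius, studies Frobenius pullbacks over Artin rings, and deduces Theorem A and the Corollary. Sections 3 and 4 prove Theorems B and C.

\section{Frobenius--Witt differentials and their derived functor}

\subsection{The module of differentials}

Put
$$C(X,Y)=\frac{(X+Y)^p-X^p-Y^p}{p}\in\Z[X,Y].$$
A \emph{Frobenius--Witt derivation} from a ring $R$ to an $\bar R$-module is a map $w$ satisfying
$$
w(a+b)=w(a)+w(b)-C(a,b)\,w(p),\qquad w(ab)=a^pw(b)+b^pw(a).
$$
The universal one is written $w:R\to F\Omega_R$. For a polynomial ring $P=\Zp[x_i]$, on any set of variables, define
$$
\delta(f)=\frac{f(x^p)-f(x)^p}{p},
$$
where $f(x^p)$ is obtained by raising each variable to the $p$-th power. We use the following facts from \cite[\S\S1--2]{Sai1}.

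\begin{proposition}\label{saito}
\begin{enumerate}
\item The $\bar P$-module $F\Omega_P$ is free on $w(p)$ and the $w(x_i)$, and
$$w(f)=\delta(f)\,w(p)+\sum_i(\partial_if)^p\,w(x_i).$$
\item If $R=P/I$, then $F\Omega_R$ is the quotient of $F\Omega_P\otimes_{\bar P}\bar R$ by the submodule generated by $w(I)$.
\item The construction commutes with localization. For $X$ smooth over $\Zp$ it gives an exact sequence of vector bundles
$$0\longrightarrow\cO_{\bar X}\stackrel{w(p)}{\longrightarrow}F\Omega_X
\longrightarrow F^*\Omega_{\bar X}\longrightarrow0.$$
\end{enumerate}
\end{proposition}

Write $F_*\bar R$ for $\bar R$ with $P$ acting through $p$-th powers. For $a\in P$ and $f\in I$ we have $C(a,f)\in I$. Hence, in $\bar R$,
\begin{equation}\label{deltalin}
\delta(a+f)=\delta(a)+\delta(f),\qquad \delta(af)=a^p\delta(f).
\end{equation}
Thus $\delta$ restricts to an element $\delta|_I$ of $\Hom_P(I,F_*\bar R)$. The derivations $P\to F_*\bar R$ are the maps $f\mapsto\sum_i h_i(\partial_if)^p$ with $h_i\in\bar R$.

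\subsection{The complex and its extension class}

Let $R=P/I$ be flat over $\Zp$. Choose a simplicial resolution $P_\bullet\to R$ by polynomial $\Zp$-algebras with $P_0=P$. By flatness, $\bar P_\bullet$ resolves $\bar R$. The derived functor $F\LL_R$ of $F\Omega$ is represented by the simplicial module $F\Omega_{P_\bullet}\otimes_{\bar P_\bullet}\bar R$. It has no homology in negative degrees, and $H_0(F\LL_R)=F\Omega_R$. Proposition \ref{saito}(1) gives a degreewise split exact sequence
\begin{equation}\label{ses}
0\longrightarrow\bar R\,w(p)\longrightarrow F\Omega_{P_\bullet}\otimes\bar R
\longrightarrow F^*\big(\Omega_{\bar P_\bullet}\otimes\bar R\big)\longrightarrow0,
\end{equation}
whose first term is constant. This defines the triangle \eqref{fund}.

For an $\bar R$-module $N$, recall the standard description of the first Andr\'e--Quillen cohomology group \cite{And}:
\begin{equation}\label{aq}
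\Ext^1_{\bar R}(\LL_{\bar R},N)=H^1\Der(P_\bullet,N)\cong\Hom_P(I,N)/\Der(P,N).
\end{equation}
A homomorphism $\theta:I\to N$ corresponds to the cocycle $y\mapsto\theta(d_0y-d_1y)$ on $P_1$. By adjunction, $\Ext^1(F^*\LL_{\bar R},\bar R)$ is the group \eqref{aq} for $N=F_*\bar R$. In these terms, $F^*$ sends the class of $\xi:I\to\bar R$ to the class of $\xi^p:f\mapsto\xi(f)^p$.

\begin{lemma}\label{class}
Up to sign, $\kappa_R$ is the class of $\delta|_I$.
\end{lemma}

\noindent{\it Proof:} Let $\rho$ be the retraction of \eqref{ses} in degree $0$ given by $w(p)\mapsto1$ and $w(x_i)\mapsto0$. Then $\rho\circ w=\delta$. The extension class is represented by the coboundary of $\rho$, which is the derivation
$$y\longmapsto\delta(d_0y)-\delta(d_1y),\qquad y\in P_1.$$
Since $d_0y-d_1y\in I$, this equals $\delta(d_0y-d_1y)$ by \eqref{deltalin}. \hfill$\Box$

\section{Proof of Theorem A}

\subsection{Liftings of Frobenius}

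We keep the presentation $R=P/I$, with $R$ flat.

\begin{lemma}\label{lift}
The ring $\bar R$ is $F$-liftable if and only if there are $\xi\in\Hom_P(I,\bar R)$ and elements $h_i\in\bar R$ such that
\begin{equation}\label{crit}
\delta(f)+\sum_ih_i(\partial_if)^p=\xi(f)^p\quad\text{in }\bar R,\text{ for all }f\in I.
\end{equation}
\end{lemma}

\noindent{\it Proof:} We first list the flat liftings. For $\xi\in\Hom_P(I,\bar R)$, put
$$
I_\xi=\{f-pg\;:\;f\in I,\ g\in P,\ g\text{ maps to }\xi(f)\text{ in }\bar R\},
\qquad R_\xi=P/I_\xi.
$$
The set $I_\xi$ is an ideal containing $p^2$, and $R_\xi/p=\bar R$. Suppose $pg'=f-pg$ lies in $I_\xi$. Flatness of $R$ gives $I\cap pP=pI$, so $f=pf'$ with $f'\in I$. Then $\xi(f)=0$, and so $g'=f'-g$ maps to zero in $\bar R$. Hence $p:\bar R\to pR_\xi$ is bijective, and $R_\xi$ is flat over $\Z/p^2$.

Conversely, let $\tilde R$ be a flat lifting of $\bar R$. Lift $P\to\bar R$ to a homomorphism $\pi:P\to\tilde R$. It is surjective because $p$ is nilpotent in $\tilde R$. It maps $I$ into $p\tilde R\cong\bar R$, so the equation $\pi(f)=p\,\xi(f)$ defines an element $\xi\in\Hom_P(I,\bar R)$. The kernel of $\pi$ is $I_\xi$.

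Any lifting of Frobenius to $R_\xi$ is induced by an endomorphism $\phi$ of $P$ of the form $\phi(x_i)=x_i^p+ph_i$. By Taylor's formula,
$$
\phi(f)\equiv f^p+p\Big(\delta(f)+\sum_ih_i(\partial_if)^p\Big)\pmod{p^2}.
$$
Let $f-pg\in I_\xi$ be written as in the definition. In $R_\xi$ we have $f^p=(pg)^p=0$ and $\phi(pg)=p\,\xi(f)^p$. Therefore $\phi(f-pg)$ vanishes in $R_\xi$ exactly when \eqref{crit} holds for $f$. So $\phi$ induces an endomorphism of $R_\xi$ if and only if \eqref{crit} holds for all $f\in I$. \hfill$\Box$

\subsection{Frobenius pullbacks over Artin rings}

For an ideal $J$ in an $\F_p$-algebra, $J^{[p]}$ denotes the ideal generated by the $p$-th powers of the elements of $J$.

\begin{lemma}\label{artin}
Let $R$ be flat and of finite type over $\Zp$, and suppose that $F\LL_R$ descends. Let $Q$ be an Artin local quotient of $\bar R$. Then every Fitting ideal of the $Q$-module $F\Omega_R\otimes Q$ has the form $J^{[p]}$ for some ideal $J$ of $Q$.
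\end{lemma}

\noindent{\it Proof:} Frobenius commutes with base change. So the complex $K=F\LL_R\otimes^L_{\bar R}Q$ is isomorphic to $F^*M$ for some complex $M$ of $Q$-modules. We do not yet know that $M$ is bounded or has finitely generated homology.

Let $k$ be the residue field of $Q$. Then
$$K\otimes^L_Qk\simeq(M\otimes^L_Qk)\otimes_{k,F}k.$$
The left side has no homology in negative degrees and has finite dimensional $H_0$. The same is therefore true of $M\otimes^L_Qk$. A composition series of $Q$ exhibits $M$ as a finite iterated extension of copies of $M\otimes^L_Qk$. Hence $H_i(M)=0$ for $i<0$, and $N=H_0(M)$ has finite length. It follows that
$$F\Omega_R\otimes Q=H_0(K)\cong N\otimes_{Q,F}Q.$$
A presentation matrix of this module is obtained from one of $N$ by raising all entries to the $p$-th power. This raises every minor to the $p$-th power. Thus the $j$-th Fitting ideal is $\Fitt_j(N)^{[p]}$. \hfill$\Box$

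\bigskip

Choosing $Q$ so that Frobenius kills its maximal ideal gives an obstruction that requires no grading.

\begin{proposition}\label{obstr}
Let $P=\Zp[x_1,\dots,x_n]$ and $\fn=(p,x_1,\dots,x_n)$. Let $R=P/I$ be flat over $\Zp$, with $I\subset\fn^2$. If $F\LL_R$ descends, then
$$\delta(I)\subset I+(p,x_1^p,\dots,x_n^p).$$
\end{proposition}

\noindent{\it Proof:} Put $Q=\bar R/(x_1^p,\dots,x_n^p)$. This is an Artin local ring in which every non-unit has $p$-th power zero. So $J^{[p]}=0$ for each proper ideal $J$ of $Q$.

Let $f\in I$. Then $\partial_if\in\fn$, so $(\partial_if)^p=0$ in $Q$. The constant term $c$ of $f$ is divisible by $p^2$. The constant term of $\delta(f)$ is $(c-c^p)/p$, so $\delta(f)\in\fn$. By Proposition \ref{saito},
$$F\Omega_R\otimes Q\cong Q/\delta(I)Q\ \oplus\ Q^n,$$
and $\delta(I)Q$ is a proper ideal. It is the $n$-th Fitting ideal of this module. By Lemma \ref{artin} it has the form $J^{[p]}$, with $J$ necessarily proper. Hence it is zero. \hfill$\Box$

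\subsection{Proof of Theorem A}

(1) By Lemma \ref{class} and \eqref{aq}, the class $\kappa_R$ is in the image of $F^*$ if and only if $\delta|_I$ differs from some $\xi^p$ by a derivation $P\to F_*\bar R$. This is condition \eqref{crit}, so Lemma \ref{lift} applies.

(2) If $\bar R$ is $F$-liftable, then $F\LL_R$ descends by (1). Conversely, assume that $F\LL_R$ descends, and let $d$ be the degree of $f$. By Proposition \ref{saito} and \eqref{deltalin}, the module $F\Omega_R$ has $n+1$ generators and the single relation $w(f)$. Its $n$-th Fitting ideal is therefore
$$
\fa=\fb+(\delta(f)),\qquad\text{where}\quad
\fb=\big((\partial_1f)^p,\dots,(\partial_nf)^p\big)\subset\bar R.
$$
Both ideals are homogeneous. Since $\delta(f)$ has degree $pd$, they agree in degrees less than $pd$.

Let $Q=\bar R/\bar R_{>pd}$. Lemma \ref{artin} gives an ideal $J$ of $Q$, possibly inhomogeneous, with $\fa Q=J^{[p]}$. Write
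$$\delta(f)=\sum_\nu a_\nu g_\nu^{\,p},\qquad a_\nu\in Q,\quad g_\nu\in J.$$
A second subscript will denote a homogeneous component. The component of $g_\nu^{\,p}$ in degree $pj$ is $g_{\nu,j}^{\,p}$. Since $\fa Q$ is homogeneous, this component lies in $\fa Q$. For $j<d$ it therefore lies in $\fb Q$.

Now take the part of degree $pd$ in the displayed equation. We obtain
$$\delta(f)\equiv\sum_\nu a_{\nu,0}\,g_{\nu,d}^{\,p}\pmod{\fb Q}.$$
The coefficients $a_{\nu,0}$ belong to $\F_p$. So the right side is $g^p$, where $g=\sum_\nu a_{\nu,0}\,g_{\nu,d}$. The rings $Q$ and $\bar R$ agree in degrees at most $pd$. Hence there are $h_i\in\bar R$ with
$$\delta(f)+\sum_ih_i(\partial_if)^p=g^p\quad\text{in }\bar R.$$

The ideal $I=(f)$ is a free $P$-module, so we may define $\xi$ by $\xi(f)=g$. Both sides of \eqref{crit} are $P$-linear maps $I\to F_*\bar R$, and they agree on the generator $f$. By Lemma \ref{lift}, $\bar R$ is $F$-liftable. \hfill$\Box$

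\bigskip

\noindent{\it Proof of the Corollary:} Put $u_i=x_{2i-1}x_{2i}$ and $f=u_1+u_2+u_3$. Since $\bar f\ne0$, the ring $R$ is flat. We have
$$
\delta(f)=\frac{u_1^p+u_2^p+u_3^p-(u_1+u_2+u_3)^p}{p}.
$$
Modulo $(p,x_1^p,\dots,x_6^p)$, this is the divided power $f^p/p!$. By Proposition \ref{obstr}, it suffices to show that $\delta(f)$ is not in the ideal $(f,x_1^p,\dots,x_6^p)$ of $\bar P$.

Grade $\bar P$ by $\Z^3$, giving $x_{2i-1}$ degree $e_i$ and $x_{2i}$ degree $-e_i$. The degree zero part of $\bar P/(f,x_1^p,\dots,x_6^p)$ is
$$
\F_p[u_1,u_2,u_3]/(u_1+u_2+u_3,\,u_1^p,\,u_2^p,\,u_3^p)\cong\F_p[u_1,u_2]/(u_1^p,u_2^p).
$$
The image of $\delta(f)$ in this ring is the reduction of
$$\frac{u_1^p+u_2^p+(-u_1-u_2)^p}{p}.$$
Its coefficient of $u_1^{p-1}u_2$ is $(-1)^p$, so the image is non-zero. \hfill$\Box$

\section{Proof of Theorem B}

Let $P=\Zp[x]$, and write $a'$ for the derivative of a polynomial $a$. For $g\in P$, let $g_*$ be the endomorphism of $F\Omega_P$ induced by $x\mapsto g$. It satisfies $g_*(am)=a(g)\,g_*(m)$ for $a\in\bar P$, and
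$$
g_*w(p)=w(p),\qquad g_*w(x)=\delta(g)\,w(p)+(g')^p\,w(x).
$$
Set $g_0=0$, $g_1=x+x^p$ and $g_2=x^{p+1}$. Modulo $p$, their derivatives are $0$, $1$ and $x^p$.

\begin{proposition}\label{conn}
Let $\nabla$ be an additive endomorphism of $F\Omega_P$ such that
$$
\nabla(am)=a'm+a\nabla m\quad(a\in\bar P),\qquad
\nabla\circ g_*=g'\cdot(g_*\circ\nabla)\quad(g=g_0,g_1,g_2).
$$
Then $\nabla w(p)=0$ and $\nabla w(x)=-x^{p-1}w(p)$.
\end{proposition}

\noindent{\it Proof:} Applying the identity for $g_0$ to $w(p)$ gives $\nabla w(p)=0$. Write $\nabla w(x)=c\,w(p)+e\,w(x)$ with $c,e\in\bar P$. For $g=g_1,g_2$, applying the identity to $w(x)$ gives
\begin{align*}
&\delta(g)'\,w(p)+(g')^p\big(c\,w(p)+e\,w(x)\big)\\
&\qquad=g'\Big(c(g)\,w(p)+e(g)\big(\delta(g)\,w(p)+(g')^p\,w(x)\big)\Big).
\end{align*}

Comparing coefficients of $w(x)$ yields $e=g'\,e(g)$. For $g=g_1$ this says $e=e(x+x^p)$, so $e$ is constant by comparison of degrees. For $g=g_2$ it then says $e=x^pe$. Hence $e=0$.

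Differentiating the definition of $\delta$ shows that, in $\bar P$,
$$\delta(g)'=x^{p-1}(g')^p-g^{p-1}g'.$$
Put $h=c+x^{p-1}$. Comparing coefficients of $w(p)$ now yields
$$(g')^p\,h=g'\,h(g).$$
For $g=g_1$ this forces $h$ to be constant. For $g=g_2$ it then gives $x^{p^2}h=x^ph$. Hence $h=0$. \hfill$\Box$

\bigskip

\noindent{\it Proof of Theorem B:} Identify $F\Omega_P$ with $F^*N=\bar P\otimes_{F,\bar P}N$. Suppose that, for each $g\in\{g_0,g_1,g_2\}$, there is a $g$-semilinear map $\gamma:N\to N$ with
$$g_*(a\otimes n)=a(g)\otimes\gamma(n).$$
Define $\nabla(a\otimes n)=a'\otimes n$. This is well defined because $p$-th powers have derivative zero. By the product rule and the chain rule, $\nabla$ satisfies the hypotheses of Proposition \ref{conn}.

The $p$-th derivative of every polynomial over $\F_p$ vanishes, so $\nabla^p=0$. On the other hand, Proposition \ref{conn} and Wilson's theorem give
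$$
\nabla^pw(x)=\nabla^{p-1}\big(-x^{p-1}w(p)\big)=-(p-1)!\,w(p)=w(p)\neq0.
$$
This is a contradiction. \hfill$\Box$

\bigskip

\noindent{\bf Note:} Frobenius is faithfully flat on a smooth $\F_p$-algebra. A complex whose Frobenius pullback is a vector bundle is therefore itself a vector bundle. So nothing is lost in Theorems B and C by considering modules in place of complexes.

\section{Proof of Theorem C}

\subsection{The fundamental extension of an elliptic curve}

Let $\omega$ be an invariant differential generating $\Omega_{E/\Zp}$. It trivializes $F^*\Omega_{\bar E}$, so Proposition \ref{saito}(3) becomes an extension
\begin{equation}\label{ell}
0\longrightarrow\cO_{\bar E}\longrightarrow F\Omega_E\longrightarrow\cO_{\bar E}\longrightarrow0,
\end{equation}
with a class $\kappa\in H^1(\bar E,\cO)$. Recall that $\bar E$ is ordinary if and only if $F^*$ is non-zero on the one dimensional space $H^1(\bar E,\cO)$. By Serre duality, this holds if and only if the Cartier operator is non-zero on $H^0(\bar E,\Omega^1)$. The next lemma is a form of a standard fact about liftings of Frobenius; compare \cite[Appendix]{MS}.

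\begin{lemma}\label{nonsplit}
If $\bar E$ is supersingular, then \eqref{ell} does not split.
\end{lemma}

\noindent{\it Proof:} Suppose $\rho:F\Omega_E\to\cO_{\bar E}$ is a retraction, so that $\rho(w(p))=1$. The identities defining a Frobenius--Witt derivation show that
$$\phi(a)=a^p+p\,\rho(w(a))$$
is a ring endomorphism of $\cO_E/p^2$ lifting Frobenius. Then $\phi^*\omega=p\eta$ for a global $1$-form $\eta$ on $\bar E$. If locally $\omega=a\,dx$, then
$$\eta=a^p\big(x^{p-1}dx+d\rho(w(x))\big).$$
The Cartier operator sends this form to $a\,dx$. It is thus non-zero on global forms, and $\bar E$ is ordinary. \hfill$\Box$

\subsection{Proof of Theorem C}

If $\bar E$ is ordinary, then $\kappa=F^*\lambda$ for some $\lambda\in H^1(\bar E,\cO)$. So $F\Omega_E$ is the Frobenius pullback of the extension with class $\lambda$.

Now let $\bar E$ be supersingular, and suppose $F\Omega_E\cong F^*\mathcal G$. Then $\mathcal G$ has rank two and degree zero. Extend scalars to an algebraic closure of $\F_p$. This commutes with pullback by the absolute Frobenius, and \eqref{ell} remains non-split.

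We use Atiyah's classification \cite[Theorem 5]{Ati}. The non-split extension $\mathcal F_2$ of $\cO$ by $\cO$ is indecomposable, and every indecomposable bundle of rank two and degree zero is $\mathcal L\otimes\mathcal F_2$ for a line bundle $\mathcal L$. By Lemma \ref{nonsplit}, $F^*\mathcal G\cong\mathcal F_2$. Hence $\mathcal G$ is indecomposable, and $\mathcal G\cong\mathcal L\otimes\mathcal F_2$. But $F^*$ vanishes on $H^1(\cO)$, so $F^*\mathcal F_2\cong\cO\oplus\cO$. Then $F^*\mathcal G$ is decomposable, a contradiction.

For the last assertion, there is a supersingular elliptic curve over $\F_p$ for every $p$ \cite[Theorem 4.1]{Wat}. Lifting the coefficients of a Weierstrass equation gives an elliptic curve $E$ over $\Zp$ with this reduction. Choose two affine open subsets $U$ and $V$ of $E$ that cover $\bar E$.

A descent natural for open immersions would give modules $N_U$, $N_V$ and $N_{U\cap V}$ on the special fibres. It would also give maps
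$$N_U|_{U\cap V}\longrightarrow N_{U\cap V}\longleftarrow N_V|_{U\cap V}$$
whose Frobenius pullbacks are the restriction isomorphisms of $F\Omega$. By faithful flatness of Frobenius, these maps are isomorphisms and the modules are vector bundles. They glue to a bundle $\mathcal G$ on $\bar E$ with $F^*\mathcal G\cong F\Omega_E$, which we have just excluded. \hfill$\Box$

\end{document}
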